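\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{thma}{Theorem}

\newcommand{\sphere}{\mathbb{S}^d}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\comps}{\mathbb{C}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cH}{\mathcal{H}}

\title[Polyharmonic Approximation on the Sphere: A Short Proof]{A Short Proof of the $L_p$ Estimates for Polyharmonic Approximation on the Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hangelbroek's theorem that scattered rotations of a polyharmonic kernel of order $2m$ approximate functions in $W_p^{2m}(\sphere)$ with $L_p$ approximation order $2m$, for all $1\le p\le\infty$. The approximant is the original one, and the hypotheses are no stronger. The error kernel is bounded by one Taylor expansion, taken at the point farthest from the singularity. No division of the sphere into regions is needed, and logarithmic kernels require no separate treatment. The argument uses a single derivative bound, which for polyharmonic kernels we read off from the Poisson kernel.
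\end{abstract}

\maketitle

\section{Introduction}
Given a function $k$ on $[-1,1]$ and a finite set of centers $\Xi\subset\sphere$, a spherical basis function (SBF) approximant has the form
\[
x\mapsto p(x)+\sum_{\xi\in\Xi}A_\xi\,k(x\cdot\xi),
\]
where $p$ lies in a fixed finite dimensional space of spherical harmonics. The basic question about such approximants is how fast the $L_p$ error decays as the centers fill the sphere.

Estimates obtained by Hilbert space methods, such as those of Hubbert and Morton \cite{HuMo}, measure smoothness in $L_2$ and lose $\frac d2-\frac dp$ in the rate when $p>2$. For the Green's functions of the operators $(\Delta-r_1)\cdots(\Delta-r_m)$, Hangelbroek removed this loss by adapting a scheme of DeVore and Ron \cite{DeRo}. His main result \cite[Theorem 6.1]{Hang} can be summarized as follows; the terms are defined in Sections 2--4.

\begin{thma}[Hangelbroek]
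Let $m>d/2$ be an integer and $s=m-d/2$. Suppose that $k$ satisfies an integral identity of order $2m$, and is a linear combination of the surface splines $\phi_{s+j}$, $0\le j\le 2m-s$, plus a function in $C^{2m}[-1,1]$. If $\Xi$ carries a coefficient kernel of precision $2m$ and radius $\rho$, then an explicit SBF approximant $T_\Xi f$ satisfies
\[
\|f-T_\Xi f\|_{p}\le C\rho^{2m}\|f\|_{W_p^{2m}},\qquad 1\le p\le\infty,
\]
and the $\ell_1$ norm of its coefficients is at most $C\|f\|_{W_p^{2m}}$.
\end{thma}

The scheme replaces $k(x\cdot\alpha)$ by a combination of the values $k(x\cdot\xi)$ at centers near $\alpha$, and the work lies in bounding the error of this exchange. In \cite{Hang} each surface spline is expanded about $t=x\cdot\alpha$, and the remainder is bounded by the maximum of a high derivative. That maximum is infinite when $x$ is close to $\alpha$. The sphere is therefore cut into three regions, one of which is cut further into dyadic annuli, and the region containing the singularity is handled by a scaling argument that depends on the parity of $d$. To reach the Green's functions, their Gegenbauer coefficients are then matched, term by term, with those of a sum of surface splines.

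The scheme has since been carried to $SO(3)$ by Hangelbroek and Schmid \cite{HaSc}. Hangelbroek, Rieger and Wright \cite{HRW} analyze it for Mat\'ern kernels and surface splines on embedded manifolds, through mapping properties between Besov spaces. Mhaskar, Narcowich, Prestin and Ward \cite{MNPW} obtain related $L_p$ estimates for a wide class of SBFs by a different route, using frames and Marcinkiewicz--Zygmund inequalities.

In this article we prove the theorem in full with nothing beyond Taylor's formula and Schur's test. We keep the scheme of \cite{DeRo,Hang}, including the device of subtracting a polynomial in $x\cdot\xi$, but we expand $k$ about the \emph{smallest} value that $x\cdot\xi$ can take. From that point, the weight in the integral form of the remainder absorbs the singularity of the derivative, just as in the classical treatment of the binomial series. One estimate then holds for every $x$ and $\alpha$, in every dimension, and for the whole kernel at once.

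This estimate needs only a bound on one derivative of $k$, so the expansion of Green's functions in surface splines can be dropped as well. We obtain the bound by writing the Green's function as an integral of Poisson kernels. Representations of this kind are classical. Wahba \cite{Wahba} built kernels on $\mathbb S^2$ by integrating a generating function, and Solyanik \cite{Sol} differentiates such a formula for the Green's function of $\Delta$.

Section 2 fixes notation. Section 3 states the derivative bound and verifies it for the kernels of interest. Section 4 concerns the coefficients, Section 5 estimates the exchange, and Section 6 contains the theorem and its corollaries. The proof of the theorem above consists of Lemma \ref{splines}, Section 5 and the few lines following Theorem \ref{main}. Lemmas \ref{green} and \ref{dense} serve only to apply it to Green's functions and to arbitrary dense centers. No result of \cite{Hang} is used.

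\section{Background}
Throughout, $d\ge1$, $m>d/2$ is an integer, and $s:=m-d/2>0$. The unit sphere $\sphere\subset\reals^{d+1}$ has surface measure $\omega_d$ and distance $\dist(x,\alpha)=\arccos(x\cdot\alpha)$. The fill distance of a finite set $\Xi$ is $h:=\max_{\alpha\in\sphere}\dist(\alpha,\Xi)$.

Let $\cH_\ell$ be the space of spherical harmonics of degree $\ell$. As in \cite{Hang}, the sign of the Laplace--Beltrami operator $\Delta$ is chosen so that it acts on $\cH_\ell$ as multiplication by $\ell(\ell+d-1)$. We use the following textbook facts \cite[Chapter IV, \S2]{StWe}. The space $\Pi_L:=\sum_{\ell\le L}\cH_\ell$ consists of the restrictions to $\sphere$ of the polynomials of degree at most $L$. The orthogonal projection onto $\cH_\ell$ has kernel $Z_\ell(x\cdot\alpha)$, where $Z_\ell$ is a polynomial of degree $\ell$ with $|Z_\ell|\le C(1+\ell)^{d-1}$ on $[-1,1]$. Finally, the Poisson kernel is
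\begin{equation}\label{poisson}
P_y(t):=\sum_{\ell=0}^\infty e^{-\ell y}Z_\ell(t)
=\frac{1-e^{-2y}}{\omega_d\,(1-2te^{-y}+e^{-2y})^{(d+1)/2}},\qquad y>0.
\end{equation}

We write $W_p^{2m}$ for the Sobolev space on $\sphere$ when $1\le p<\infty$, and we agree that $W_\infty^{2m}$ means $C^{2m}(\sphere)$. For a finite set $\cJ$ of degrees, $p_f$ denotes the orthogonal projection of $f$ onto $\Pi_\cJ:=\sum_{\ell\in\cJ}\cH_\ell$.

\begin{definition}
A function $k\in C[-1,1]$ satisfies an \emph{integral identity of order $2m$} if there are a finite set $\cJ$ and a differential operator $\cL$ of order $2m$, with bounded coefficients, such that for all $f\in C^{2m}(\sphere)$
\begin{equation}\label{rep}
f(x)=p_f(x)+\int_{\sphere}k(x\cdot\alpha)\,\cL(f-p_f)(\alpha)\,\dif\alpha .
\end{equation}
\end{definition}

Because $\Pi_\cJ$ is finite dimensional,
\begin{equation}\label{bounded}
\|\cL(f-p_f)\|_p\le C\|f\|_{W_p^{2m}},
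\end{equation}
and so (\ref{rep}) extends by density to $W_p^{2m}$. The approximation space is
\[
S(k,\Xi):=\Pi_\cJ+\mathrm{span}\{x\mapsto k(x\cdot\xi):\xi\in\Xi\}.
\]
Constants $C$ may depend on $d$, $m$, $k$, $\cL$ and $\cJ$. They never depend on $f$, on $\Xi$, or on the coefficient kernel of Section 4.

\section{Surface Splines and Polyharmonic Kernels}
The error estimate uses only the following property of the kernel.

\begin{definition}
A function $k:[-1,1]\to\comps$ is \emph{admissible} if $k=\psi+R$, where $R\in C^{2m}[-1,1]$, $\psi\in C[-1,1]\cap C^{2m+1}[-1,1)$, and for some $M$
\begin{equation}\label{deriv}
|\psi^{(2m+1)}(t)|\le M(1-t)^{s-2m-1},\qquad -1\le t<1 .
\end{equation}
\end{definition}

\subsection{Surface Splines}
For $\beta>0$, the surface spline $\phi_\beta(t)$ is $(1-t)^\beta\log(1-t)$ if $\beta$ is an integer, and $(1-t)^\beta$ otherwise.

\begin{lemma}\label{splines}
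If $k=\sum_{0\le j\le 2m-s}\gamma_j\phi_{s+j}+R$ with $R\in C^{2m}[-1,1]$, then $k$ is admissible.
\end{lemma}

\begin{proof}
For $s\le\beta\le 2m$, the derivative $\phi_\beta^{(2m+1)}$ is a constant multiple of $(1-t)^{\beta-2m-1}$, since any logarithm is gone after $\beta+1$ differentiations. As $1-t\le2$, each $\phi_{s+j}$ satisfies (\ref{deriv}).
\end{proof}

\subsection{Polyharmonic Kernels}
Given $r_1,\dots,r_m\in\comps$, the operator $\cL=\prod_{j=1}^m(\Delta-r_j)$ acts on $\cH_\ell$ as multiplication by $Q(\ell)$, where
\[
Q(z):=\prod_{j=1}^m\bigl(z(z+d-1)-r_j\bigr).
\]

\begin{definition}
Let $\cJ$ be a finite set containing every degree $\ell$ with $Q(\ell)=0$. A \emph{polyharmonic kernel} is a function $G=\sum_{\ell\ge0}\widehat G(\ell)Z_\ell$ with $\widehat G(\ell)=1/Q(\ell)$ for all $\ell\notin\cJ$.
\end{definition}

The series converges uniformly, because $2m>d$. Comparing the $\cH_\ell$ components of the two sides of (\ref{rep}) shows that $G$ satisfies an integral identity of order $2m$.

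The surface spline $\phi_s$ is an example, up to a constant factor. For $\ell>s$ its coefficients are a fixed nonzero multiple of $\Gamma(\ell-s)/\Gamma(\ell+s+d)$ (see \cite{BaHu} or \cite[Section 3]{MNPW}), and this ratio is $1/Q(\ell)$ for $r_j=(s-j+1)(s-j+d)$. The proofs below do not use this fact.

\begin{lemma}\label{green}
Every polyharmonic kernel is admissible.
\end{lemma}

\begin{proof}
Let $z_1,\dots,z_{2m}$ be the zeros of $Q$, let $c=\max|z_i|$, and let $w$ be the convolution on $[0,\infty)$ of the $2m$ functions $y\mapsto e^{z_iy}$. Then
\[
|w(y)|\le y^{2m-1}e^{cy},\qquad\text{and}\qquad
\int_0^\infty w(y)e^{-\ell y}\,\dif y=\frac1{Q(\ell)}\quad\text{for }\ell>c .
\]
Define
\[
\psi(t):=\int_0^1w(y)P_y(t)\,\dif y=\sum_{\ell=0}^\infty\Bigl(\int_0^1w(y)e^{-\ell y}\,\dif y\Bigr)Z_\ell(t).
\]
Since $\int_0^1|w(y)|e^{-\ell y}\,\dif y\le C(1+\ell)^{-2m}$, the interchange is valid and $\psi$ is continuous on $[-1,1]$. For large $\ell$, the coefficient of $Z_\ell$ in $R:=G-\psi$ is $\int_1^\infty w(y)e^{-\ell y}\,\dif y=O(e^{-\ell})$. Markov's inequality gives $\|Z_\ell^{(n)}\|_\infty\le\ell^{2n}\|Z_\ell\|_\infty$ on $[-1,1]$, so $R\in C^\infty[-1,1]$.

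For $0<y\le1$ we have
\[
1-2te^{-y}+e^{-2y}=(1-e^{-y})^2+2e^{-y}(1-t)\ge\tfrac14(y^2+1-t).
\]
Hence (\ref{poisson}) gives $|\partial_t^nP_y(t)|\le C_n\,y\,(y^2+1-t)^{-n-(d+1)/2}$ for every $n$, and we may differentiate under the integral on $[-1,1)$. For $n=2m+1$, the substitution $y=u\sqrt{1-t}$ yields
\[
|\psi^{(n)}(t)|\le C\int_0^\infty\frac{y^{2m}\,\dif y}{(y^2+1-t)^{n+(d+1)/2}}=C'(1-t)^{s-n}.\qedhere
\]
\end{proof}

\section{Exchanging the Kernel I: The Coefficients}
We use the coefficient kernel conditions of \cite[Definition 4.1]{Hang}.

\begin{definition}
A measurable function $a:\Xi\times\sphere\to\reals$ is a \emph{coefficient kernel} with precision $L$, radius $\rho$ and stability $K$ if, for every $\alpha\in\sphere$,
\begin{enumerate}
\item[(i)] $a(\xi,\alpha)=0$ whenever $\dist(\xi,\alpha)>\rho$;
\item[(ii)] $\sum_{\xi\in\Xi}a(\xi,\alpha)S(\xi)=S(\alpha)$ for all $S\in\Pi_L$;
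\item[(iii)] $\sum_{\xi\in\Xi}|a(\xi,\alpha)|\le K$.
\end{enumerate}
\end{definition}

The main theorem takes such a kernel as given. Their existence for dense centers is well known, and is usually proved with the norming sets of \cite{JSW}; in that way \cite{Hang} obtains $K=2$. We need no particular value of $K$, so it is enough to perturb a unisolvent set, an idea found already in Duchon \cite{Duch}.

\begin{lemma}\label{dense}
There are $h_0$, $c_0$ and $K$, depending only on $L$ and $d$, such that every $\Xi$ with $h<h_0$ carries a coefficient kernel with precision $L$, radius $c_0h$ and stability $K$.
\end{lemma}

\begin{proof}
Fix points $u_1,\dots,u_N$ in the unit ball of $\reals^d$ at which interpolation by polynomials of degree at most $2L$ is uniquely solvable. By continuity there are $\varepsilon\in(0,1)$ and $\Lambda$ with the following property. Whenever $|v_i-u_i|\le\varepsilon$ for all $i$, interpolation at the $v_i$ is uniquely solvable, and the Lagrange polynomials satisfy $\sum_i|\lambda_i(v)|\le\Lambda$ for $|v|\le1$. Let $h_0=\varepsilon/2$ and $\delta=h/\varepsilon<1/2$.

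For $\eta\in\Xi$, identify $\eta^\perp$ with $\reals^d$ and consider the stereographic map $\Phi(y)=\bigl((1-|y|^2)\eta+2y\bigr)/(1+|y|^2)$. It takes the unit ball onto the hemisphere about $\eta$, stretching lengths by a factor between $1$ and $2$. Choose $\xi_i\in\Xi$ within distance $h$ of $\Phi(\delta u_i)$. Then $\dist(\xi_i,\eta)\le3\delta<\pi/2$, so $\xi_i=\Phi(\delta v_i)$ with $|\delta v_i|\le1$ and $|v_i-u_i|\le\varepsilon$. A point $\alpha$ within distance $h$ of $\eta$ is $\Phi(\delta v)$ with $|v|\le1$, and we set
\[
a(\xi_i,\alpha):=\lambda_i(v)\Bigl(\frac{1+|\delta v_i|^2}{1+|\delta v|^2}\Bigr)^L,
\]
with $a(\xi,\alpha):=0$ for all other centers. For $S\in\Pi_L$, the function $(1+|\delta v|^2)^LS(\Phi(\delta v))$ is a polynomial in $v$ of degree at most $2L$, which gives (ii). Conditions (i) and (iii) hold with $\rho=4\delta$ and $K=2^L\Lambda$.

For each $\alpha$, use the nearest center $\eta$, breaking ties by a fixed ordering of $\Xi$. Then $a(\xi,\cdot)$ is continuous on each of finitely many Borel sets covering $\sphere$, and hence is measurable.
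\end{proof}

\section{Exchanging the Kernel II: One Taylor Expansion}
We now estimate the exchange
\[
e(x,\alpha):=\Bigl|k(x\cdot\alpha)-\sum_{\xi\in\Xi}a(\xi,\alpha)\,k(x\cdot\xi)\Bigr| .
\]
The first lemma says that, to the right of a point $b$, the Taylor remainder is controlled by the bound (\ref{deriv}) at $b$ alone. This remains true up to and including the singular point $t=1$.

\begin{lemma}\label{taylor}
Let $k$ be admissible. For each $b\in[-1,1)$ there is a polynomial $q$ of degree at most $2m$ such that, for $b\le t\le1$,
\[
|k(t)-q(t)|\le C\bigl[(t-b)^{2m+1}(1-b)^{s-2m-1}+(t-b)^{2m}\bigr],
\]
with $C$ independent of $b$.
\end{lemma}

\begin{proof}
Let $q$ be the sum of the Taylor polynomials at $b$ of $\psi$, of degree $2m$, and of $R$, of degree $2m-1$. The remainder for $R$ is at most $\|R^{(2m)}\|_\infty(t-b)^{2m}$ in modulus. For $t<1$, the remainder for $\psi$ is
\[
\frac{(t-b)^{2m+1}}{(2m)!}\int_0^1(1-\tau)^{2m}\,\psi^{(2m+1)}\bigl(b+\tau(t-b)\bigr)\,\dif\tau .
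\]
Now $1-b-\tau(t-b)\ge(1-\tau)(1-b)$, and the exponent in (\ref{deriv}) is negative. The integral is therefore at most
\[
M(1-b)^{s-2m-1}\int_0^1(1-\tau)^{s-1}\,\dif\tau=\frac Ms\,(1-b)^{s-2m-1}
\]
in modulus. The case $t=1$ follows by continuity.
\end{proof}

\begin{lemma}\label{exchange}
Let $k$ be admissible, and let $a$ have precision $2m$, radius $\rho\le\pi$ and stability $K$. Then for all $x,\alpha\in\sphere$, with $\theta=\dist(x,\alpha)$,
\[
e(x,\alpha)\le C(1+K)\,\rho^{2m}\Bigl(1+\frac{\rho}{\max(\rho,\theta)^{d+1}}\Bigr).
\]
\end{lemma}

\begin{proof}
Put $r=\min(\theta+\rho,\pi)$ and $b=\cos r$, and take $q$ from Lemma \ref{taylor}. If $\dist(\zeta,\alpha)\le\rho$, then $r-2\rho\le\dist(x,\zeta)\le r$. Hence
\[
0\le x\cdot\zeta-b=\int_{\dist(x,\zeta)}^r\sin u\,\dif u\le2\rho r,
\qquad\text{while}\qquad 1-b\ge\frac{2r^2}{\pi^2}.
\]
Since $2s=2m-d$ and $r\le\pi$, Lemma \ref{taylor} gives
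\begin{align*}
|k(x\cdot\zeta)-q(x\cdot\zeta)|
&\le C\bigl[(\rho r)^{2m+1}r^{2s-4m-2}+(\rho r)^{2m}\bigr]\\
&\le C\rho^{2m}\bigl(\rho\,r^{-d-1}+1\bigr).
\end{align*}
The function $\zeta\mapsto q(x\cdot\zeta)$ belongs to $\Pi_{2m}$, so by (ii) the exchange is unchanged when $k$ is replaced by $k-q$. By (i) and (iii), it is at most $1+K$ times the last bound. Finally, $r\ge\max(\rho,\theta)$.
\end{proof}

\section{Main Results}
By Lemma \ref{splines}, the following statement contains \cite[Theorem 6.1]{Hang}. By Lemma \ref{green}, it applies to every polyharmonic kernel.

\begin{theorem}\label{main}
Let $k$ be admissible and satisfy the integral identity (\ref{rep}) of order $2m$. Let $a$ be a coefficient kernel with precision $2m$, radius $\rho$ and stability $K$. For $1\le p\le\infty$ and $f\in W_p^{2m}$, define
\[
T_\Xi f(x):=p_f(x)+\sum_{\xi\in\Xi}A_\xi\,k(x\cdot\xi),\qquad
A_\xi:=\int_{\sphere}a(\xi,\alpha)\,\cL(f-p_f)(\alpha)\,\dif\alpha .
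\]
Then
\[
\|f-T_\Xi f\|_p\le C(1+K)\rho^{2m}\|f\|_{W_p^{2m}}
\quad\text{and}\quad
\|A\|_{\ell_1(\Xi)}\le CK\|f\|_{W_p^{2m}} .
\]
\end{theorem}

\begin{proof}
A radius larger than $\pi$ can be replaced by $\pi$, so assume $\rho\le\pi$. Let $g=\cL(f-p_f)$. By (\ref{rep}),
\[
|f(x)-T_\Xi f(x)|\le\int_{\sphere}e(x,\alpha)\,|g(\alpha)|\,\dif\alpha .
\]
The bound in Lemma \ref{exchange} depends only on $\theta=\dist(x,\alpha)$, and
\[
\int_0^\pi\frac{\rho\,\sin^{d-1}\theta}{\max(\rho,\theta)^{d+1}}\,\dif\theta
\le\int_0^\infty\frac{\rho\,\dif\theta}{\max(\rho,\theta)^2}=2 .
\]
Integrating in polar coordinates, we find that $\int e(x,\alpha)\,\dif\alpha$ and $\int e(x,\alpha)\,\dif x$ are both at most $C(1+K)\rho^{2m}$. Schur's test now gives $\|f-T_\Xi f\|_p\le C(1+K)\rho^{2m}\|g\|_p$. By (iii), $\|A\|_{\ell_1}\le K\|g\|_1\le CK\|g\|_p$. Both claims follow from (\ref{bounded}).
\end{proof}

The corollaries of \cite{Hang} follow by the same standard argument as there. For $0<\sigma<2m$, the Besov space $B_{p,\infty}^\sigma$ is normed, as in \cite{Hang}, by
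\[
\|f\|_{B_{p,\infty}^\sigma}:=\sup_{t>0}\;t^{-\sigma/(2m)}\inf_{u\in W_p^{2m}}\bigl(\|f-u\|_p+t\|u\|_{W_p^{2m}}\bigr).
\]

\begin{corollary}\label{besov}
Let $k$ and $a$ be as in Theorem \ref{main}, and let $f\in B_{p,\infty}^\sigma$ with $1\le p\le\infty$ and $0<\sigma<2m$. There is $F\in S(k,\Xi)$, with kernel coefficients $A$, such that
\[
\|f-F\|_p\le C(1+K)\rho^\sigma\|f\|_{B_{p,\infty}^\sigma}
\quad\text{and}\quad
\|A\|_{\ell_1(\Xi)}\le CK\rho^{\sigma-2m}\|f\|_{B_{p,\infty}^\sigma}.
\]
\end{corollary}

\begin{proof}
Taking $t=\rho^{2m}$, choose $u$ with $\|f-u\|_p+\rho^{2m}\|u\|_{W_p^{2m}}\le2\rho^\sigma\|f\|_{B_{p,\infty}^\sigma}$. Set $F=T_\Xi u$ and apply Theorem \ref{main} to $u$.
\end{proof}

\begin{corollary}
Let $k$ be as in Theorem \ref{main}, for instance a polyharmonic kernel, and let $1\le p\le\infty$. Write $X_p^\sigma$ for $B_{p,\infty}^\sigma$ when $0<\sigma<2m$, and for $W_p^{2m}$ when $\sigma=2m$. There is $h_0>0$, depending only on $m$ and $d$, such that for $h<h_0$ and $f\in X_p^\sigma$,
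\[
\inf_{F\in S(k,\Xi)}\|f-F\|_p\le Ch^\sigma\|f\|_{X_p^\sigma}.
\]
\end{corollary}

\begin{proof}
Use Lemma \ref{dense} with $L=2m$ in Theorem \ref{main} and Corollary \ref{besov}.
\end{proof}

\end{document}
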